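# Polynomial lower bounds for the volume of algebraically integrable foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the volume of an algebraically integrable foliation of general type is bounded from below by a negative power of the volume of its general leaf, with constants depending only on the dimension. For foliations by curves the bound is explicit. The proof constructs projective invariants of polynomial degree. We also obtain polynomial bounds for the number of birational symmetries and for the degree of the leaves.

## 1. Introduction

### 1.1. Volumes of foliations

The volume of a smooth projective variety of general type is bounded from below by a positive constant depending only on its dimension [HM, Ta]. Let us say that a foliation $\mathcal F$ is of *general type* if it has canonical singularities and $K_{\mathcal F}$ is big. Hacon and Langer [HL, Question 4] and Cascini [Ca, §3] asked the following.

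**Question 1.1.** *In fixed dimension, are the volumes of foliations of general type bounded away from zero?*

The question is open even for surfaces. There, Lü and Tan [LuT] proved that the volume is at least $1/2$ when $h^0(K_{\mathcal F})\ge2$, and Guo, Hu and Lü [GHL] that it is at least $1/6$ when $h^0(K_{\mathcal F})\ge1$. For hyperelliptic fibrations the sharp bound is $1/15$ [Hyp].

### 1.2. Algebraically integrable foliations

When the leaves are algebraic, the volume is an intersection number on a stable family, divided by the degree of the base change needed to produce that family. Stable families themselves satisfy uniform estimates [CPT], so the difficulty lies in the denominator.

On a surface with leaves of genus $g$, the index bound of Pereira and Svaldi [PS, Proposition 5.3] gives $\operatorname{vol}(K_{\mathcal F})\ge1/(84g-84)!$. Much better estimates hold if the stable model has a singular fiber, cf. [LiT]. In arbitrary dimension, Han, Jiao, Li and Liu [HJLL] deduced from the projectivity of moduli spaces a lower bound depending on the volume $v$ of the general leaf. Their argument does not estimate the dependence on $v$.

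We show that this dependence is at worst polynomial, in every dimension and rank. This falls short of an answer to Question 1.1: we do not remove $v$ from the bound, and we do not treat transcendental leaves.

### 1.3. Invariants of small degree

Projective invariants of the pluricanonical images of the leaves give rational functions on the ambient variety. It is classical that their poles are controlled by the relative canonical class [CH, Ko1]. The loss comes from the degree of the invariants, since the group has dimension of order $v^2$.

We construct invariants whose degree is polynomial in $v$. We use a *bounded* number of framed points to put coordinates on a leaf, write the linear differential system satisfied by its pluricanonical forms, and then eliminate the points. This combines the projective differential invariants of Wilczynski [Wi], moving frames [FO], and the infinitesimal valuations of [LM].

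### 1.4. Plan of the paper and statement of main results

Section 2 reviews stable models. Section 3 contains three elementary estimates for heights, which are used in Section 4 to construct the invariants. Section 5 proves our main result. We write $\operatorname{Bir}(X,\mathcal F)$ for the group of birational self-maps of $X$ preserving $\mathcal F$.

**Theorem A.** *For every $n$ there are constants $c,a>0$ with the following property. Let $\mathcal F$ be an algebraically integrable foliation of general type on a normal projective variety $X$ of dimension $n$, and let $v$ be the volume of its general leaf. Then*
$$\operatorname{vol}(K_{\mathcal F})\ \ge\ \frac{c\,|\operatorname{Bir}(X,\mathcal F)|}{(1+v)^a}.$$

Section 6 gives a direct argument for foliations by curves, with explicit constants.

**Theorem B.** *If moreover the general leaf is a curve of genus $g$, then*
$$\operatorname{vol}(K_{\mathcal F})\ \ge\ \frac{|\operatorname{Bir}(X,\mathcal F)|}{3\,(25g^2)^n\,(5g+n-6)^{n-1}}.$$
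*In particular, on a surface, $\operatorname{vol}(K_{\mathcal F})\ge1/(9375\,g^5)$.*

Theorem A also applies to the Poincaré problem. For the plane, see [PS, Theorem A] and [Va, HLZ].

**Corollary C.** *Let $\mathcal F$ be an algebraically integrable foliation of rank $r$ on $\mathbb P^n$ with $K_{\mathcal F}=\mathcal O(k)$. If $\mathcal F$ is birationally equivalent to a foliation of general type, then its general leaf has degree at most $Ck^{r(n-1)}(1+v)^C$, where $C$ depends only on $n$.*

## 2. Stable models

The material in this section is known, cf. [HJLL]. We prove the two statements that we will use.

### 2.1. Foliations

We work over $\mathbb C$. Let $\mathcal F$ be a foliation of rank $r$, with $0<r<n$, on a normal projective variety $X$ of dimension $n$. Assume that $K_{\mathcal F}$ is $\mathbb Q$-Cartier. The singularities of $\mathcal F$ are *canonical* if $K_{\mu^*\mathcal F}\ge\mu^*K_{\mathcal F}$ for every projective birational morphism $\mu$ from a normal variety to $X$.

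We always assume that $\mathcal F$ is induced by a dominant rational map $X\dashrightarrow B$ with irreducible general fiber. We denote by $v$ the volume of the canonical class of a resolution of that fiber. If $\mathcal F$ is of general type, then $v>0$: resolve the map and restrict the big divisor $K_{\mu^*\mathcal F}$ to a general fiber.

### 2.2. Stable families

Assume $v>0$. By the properness of the moduli of stable varieties [Ko2], there are a generically finite map $B'\dashrightarrow B$ of some degree $e$, with $B'$ smooth and projective, and a stable family $\pi:Y\to B'$ whose general fibers are the canonical models of the leaves. Put $\omega=K_{Y/B'}$. We use the following facts.

1. The morphism $\pi$ is flat with reduced fibers, and $Y$ is normal. The divisor $\omega$ is $\mathbb Q$-Cartier, $\pi$-ample and compatible with base change [Ko2]. In particular, $\pi$ is smooth outside codimension two.
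2. After base change to a smooth variety meeting the locus of canonical fibers, the total space is normal, and together with the preimage of any smooth divisor it forms a log canonical pair [Ko2]. Over a curve, the total space therefore has canonical singularities.
3. Two stable families over a smooth curve which are isomorphic over a dense open subset are isomorphic [Ko2].
4. The divisor $\omega$ is nef [Fu]. If $r=1$, the vector bundle $\pi_*\mathcal O(3\omega)$ is nef [Ko1].

### 2.3. Comparison of volumes

Choose a smooth projective variety $Z$ with a birational morphism $q:Z\to Y$ such that the induced map $p:Z\to X$ is a morphism. It has degree $e$. Let $\mathcal G$ be the induced foliation on $Z$. We represent all canonical divisors by means of one rational section of $K_{\mathcal F}$.

**Lemma 2.1.** *We have $p^*K_{\mathcal F}\ge q^*\omega$. If $\mathcal F$ has canonical singularities, then $\omega^n=e\operatorname{vol}(K_{\mathcal F})$.*

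*Proof.* Let $E\subset Z$ be a prime divisor. It lies over a prime divisor $E_0$ on a smooth model of $X$. If $E_0$ dominates $B$, the covering is unramified along $E$. Otherwise $E_0$ is invariant, and in a flow box at its general point the covering extracts a root of a transverse coordinate. In both cases $K_{\mathcal G}$ agrees along $E$ with the pull-back of the canonical divisor of the foliation on that model.

We claim that $K_{\mathcal G}\ge q^*\omega$. For $E$ dominating $B'$, this holds because the general fiber of $\pi$ has canonical singularities. For the other divisors, we may blow up $B'$ and assume that $E$ dominates a smooth divisor, appearing with multiplicity $l$ in its preimage. By (2), the coefficient of $E$ in $K_{Z/B'}-q^*\omega$ is at least $l-1$. Along $E$ we have $K_{\mathcal G}=K_{Z/B'}-(l-1)E$, and the claim follows.

Thus $p^*K_{\mathcal F}-q^*\omega$ has non-negative coefficient along every divisor not contracted by $p$. Since $\omega$ is nef, the negativity lemma applied to the Stein factorization of $p$ shows that it is effective.

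If $\mathcal F$ has canonical singularities, the first paragraph also gives $K_{\mathcal G}\ge p^*K_{\mathcal F}$. As $q_*K_{\mathcal G}=\omega$, we obtain
$$\omega^n\le\operatorname{vol}(p^*K_{\mathcal F})\le\operatorname{vol}(K_{\mathcal G})\le\omega^n.\qquad\square$$

### 2.4. Variation of the leaves

Fix $m$ such that the $m$-canonical map of a general leaf is birational. By [HM, Ta], we can choose $m$ depending only on $n$. Let $N$ be the $m$-th plurigenus of the leaf. A general point of $X$ determines, up to projective equivalence, a pair $(F,y)$, where $F\subset\mathbb P^{N-1}$ is the $m$-canonical image of its leaf and $y\in F$ is the image of the point. Note that
$$\deg F\le m^rv,\qquad N\le\deg F+r.\tag{2.1}$$

**Lemma 2.2.** *If $\mathcal F$ is of general type, then some dense open subset of $X$ contains no curve along which the pairs $(F,y)$ are all projectively equivalent.*

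*Proof.* A general leaf has finitely many birational automorphisms, so such a curve cannot lie in a leaf. Lift it to $Y$ and project it to $B'$. The general fibers of $\pi$ over the resulting curve are isomorphic. By (3), the family becomes a product on a finite cover of this curve, and so $\omega^{r+1}=0$ on its total space. But $\omega$ is nef and big by Lemma 2.1. Hence this total space maps into the augmented base locus of $\omega$, a proper closed subset of $Y$. $\square$

## 3. Heights

### 3.1. Heights of maps and of families

A *curve in* an irreducible variety $T$ is a rational map $\gamma:\Gamma\dashrightarrow T$ from a smooth projective curve. The *height* of a rational map $\phi:T\dashrightarrow\mathbb P^M$ along $\gamma$ is
$$h(\phi)=\deg(\phi\circ\gamma)^*\mathcal O(1).$$
An inequality between heights on $T$ is understood to hold along every curve meeting a suitable dense open subset of $T$. Such inequalities can be pulled back by dominant maps.

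For rational functions put $h(f_1,\dots,f_l)=h(1:f_1:\dots:f_l)$. This is at most $\sum h(f_i)$. A ratio of two coordinates of $\phi$ has height at most $h(\phi)$. If $P,Q$ are polynomials of degree at most $\delta$ and $Q(f)\ne0$, then
$$h\big(P(f)/Q(f)\big)\le\delta\,h(f_1,\dots,f_l).\tag{3.1}$$

A *family* over $T$ is an irreducible closed subvariety $\mathcal W\subset T\times\mathbb P^M$ dominating $T$, whose general fiber $W$ is irreducible. Put $d=\dim W$. We write $h(w)$ for the height of the projection $\mathcal W\to\mathbb P^M$, and $h(W)$ for the height of the map on $T$ given by the Chow form of $W$.

For a curve in $T$, let $\mathcal W_\Gamma\subset\Gamma\times\mathbb P^M$ be the closure of the generic fiber of the induced family. Denote by $H$ the hyperplane class and by $\mathsf f$ the class of a fiber over $\Gamma$. Evaluating the Chow form on $d+1$ general hyperplanes gives
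$$h(W)=H^{d+1}\cdot\mathcal W_\Gamma.\tag{3.2}$$

In the next two lemmas, $b$ is a sum of heights of maps on $T$, and $\Delta\ge2$ is a number such that $\deg W\le\Delta$ and $h(W)\le\Delta b$.

### 3.2. Images

**Lemma 3.1.** *Let $\phi:\mathcal W\dashrightarrow\mathbb P^{M'}$ satisfy $h(\phi)\le\Delta(h(w)+b)$. Then the closures $W'$ of the images $\phi(W)$ satisfy*
$$\deg W'\le\Delta^{d+1},\qquad h(W')\le(d+2)\Delta^{d+2}b.$$
*In particular, if $\phi$ comes from $T$, then $h(\phi)\le(d+2)\Delta^{d+2}b$ on $T$.*

*Proof.* Work on a resolution of $\mathcal W_\Gamma$ on which $\phi$ is a morphism. The classes $R=\phi^*\mathcal O(1)$ and $S=H+b\,\mathsf f$ are nef. By hypothesis, $\Delta S-R$ has non-negative degree on general complete intersection curves, hence against any product of $d$ nef classes.

Let $k=\dim W'$. The general non-empty fibers of the map to $\Gamma\times\mathbb P^{M'}$ have dimension $d-k$ and $H$-degree at least one. Therefore
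$$\deg W'\le R^kH^{d-k}\mathsf f\le\Delta^kS^d\mathsf f,\qquad h(W')\le R^{k+1}H^{d-k}\le\Delta^{k+1}S^{d+1}.$$
Finally, $S^d\mathsf f=\deg W$ and $S^{d+1}=h(W)+(d+1)b\deg W$. The last assertion is the case $k=0$. $\square$

### 3.3. Derivatives

**Lemma 3.2.** *Let $z_1,\dots,z_d,f$ be rational functions on $\mathcal W$ of height at most $\Delta(h(w)+b)$. Assume that the $z_i$ are algebraically independent on $W$, and let $\partial_i=\partial/\partial z_i$ be the corresponding derivations along the fibers. Then, for $|\alpha|\le\Delta$,*
$$h(\partial^\alpha f)\le\Delta^C(h(w)+b),$$
*where $C$ depends only on $d$.*

*Proof.* The image of $W$ under $(z,f)$ is a hypersurface with irreducible equation $P(z,f)=0$. Normalize one coefficient of $P$ to be $1$. Lemma 3.1 bounds the degree of $P$ by $\Delta^C$ and the joint height of its coefficients by $\Delta^Cb$.

For $\alpha\ne0$, implicit differentiation gives $\partial^\alpha f=Q_\alpha/P_f^{2|\alpha|-1}$, where $Q_\alpha$ is a polynomial of degree $2|\alpha|-1$ in the partial derivatives of $P$. Now apply (3.1) to $z$, $f$ and the coefficients of $P$. $\square$

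### 3.4. Linear sections

**Lemma 3.3.** *Let $\ell_1,\dots,\ell_k$ be linear forms with coefficients in $\mathbb C(T)$. Let $\mathcal W'\subset\mathcal W$ be a family whose general member $W'$ is an irreducible component of $W\cap\{\ell_1=\dots=\ell_k=0\}$ of codimension $k$ in $W$. Then*
$$\deg W'\le\deg W,\qquad h(W')\le h(W)+\deg W\sum h(\ell_i).$$

*Proof.* The form $\ell_i$ defines a divisor $D_i\subset\Gamma\times\mathbb P^M$ with nef class $H+h(\ell_i)\mathsf f$. Starting from $C_0=\mathcal W_\Gamma$, choose a component $C_i$ of $C_{i-1}\cap D_i$ containing $\mathcal W'_\Gamma$. Then $C_k=\mathcal W'_\Gamma$, so the dimension drops at each step. It follows that the degree of $\mathcal W'_\Gamma$ against a product of nef classes is at most that of $D_1\cdots D_k\cdot\mathcal W_\Gamma$. We conclude by (3.2). $\square$

## 4. Projective invariants

### 4.1. Statement

Let $G=\operatorname{PGL}_N$. Let $T$ be an irreducible $G$-stable subvariety of a Chow variety of $\mathbb P^{N-1}$. Assume that its general point is an irreducible variety $F$ of dimension $r\ge1$ whose resolutions are of general type. Let $\mathcal U\to T$ be the universal family, with points $(F,y)$, and choose
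$$D\ge\max\{N,\ \deg F,\ \dim\mathcal U\}.$$
In this section, $A\ll A'$ means that $A\le D^CA'$ for some $C$ depending only on $r$.

**Theorem 4.1.** *The field $\mathbb C(\mathcal U)^G$ has a transcendence basis consisting of functions $u$ with $h(u)\ll h(F)+h(y)$.*

The proof is by induction on $r$ and occupies the rest of the section. We use Rosenlicht's theorem that rational invariants separate general orbits [Ro].

### 4.2. Extremal sections

Let $V_F$ be the space of restrictions of linear forms to $F$, and let $N'=\dim V_F$. After renumbering the homogeneous coordinates, $X_1,\dots,X_{N'}$ form a basis of $V_F$, and the functions $x_i=X_{i+1}/X_1$, for $1\le i\le r$, are algebraically independent on a general $F$.

Let $x\in F$ be a smooth point and $\xi$ a basis of $T_xF$. Choose local coordinates $t$ centered at $x$ and inducing $\xi$. For $0\ne s\in V_F$, let $\nu(s)\in\mathbb N^r$ be the least exponent in the Taylor series of $s$, in the graded lexicographic order. It is determined by the initial homogeneous part of $s$, and so depends only on $(x,\xi)$. Moreover $|\nu(s)|\le\deg F$, since the multiplicity of a hyperplane section is at most its degree.

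The function $\nu$ takes exactly $N'$ values, and the largest is attained on a line. We call a generator $s_{x,\xi}$ of this line an *extremal section*. It vanishes at $x$, since $N'\ge2$.

By means of the functions $x_i$, identify the frame bundle of $F$ birationally with $F\times\mathbb P^{r^2}$. Let $\mathcal P\to T$ be the family with fibers
$$P_F=(F\times\mathbb P^{r^2})^{r+1}$$
in the Segre embedding. Its points are tuples $p=(p_0,\dots,p_r)$ of framed points, and $G$ acts on it birationally. The dimension of $P_F$ depends only on $r$. Expanding powers of the hyperplane class and using (3.2), we get
$$\deg P_F\ll1,\qquad h(P_F)\ll h(F).$$

Let $\mathcal Z$ be the main component of $\mathcal U\times_T\mathcal P$. It is a family of varieties $F$ over $\mathcal P$, and also a family of varieties $P_F$ over $\mathcal U$. Put
$$\mathbf h=h(F)+h(y)+h(p).$$

**Lemma 4.2.** *The extremal sections $s_{p_i}$ can be normalized so that their coefficients in the basis $X_1,\dots,X_{N'}$ are rational functions on $\mathcal P$ of height $\ll h(F)+h(p)$.*

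*Proof.* Define the coordinates $t$ by $(x_1,\dots,x_r)=x+\xi t$. Consider the matrix of Taylor coefficients of order at most $D$ of the functions $X_j/X_1$. By Lemma 3.2 and (3.1), its entries have height $\ll h(F)+h(p)$.

The values of $\nu$ are the pivots of this matrix, so they are constant for general $(F,x,\xi)$. The extremal section is determined by the vanishing of its Taylor coefficients at the first $N'-1$ pivots. Its coefficients may therefore be taken to be minors of size $N'-1$, and (3.1) applies. $\square$

### 4.3. Coordinates

Let $V'_F\subset V_F$ be the span of the general extremal sections. No non-zero section vanishes at all general points, so $\dim V'_F\ge2$. The image of the map defined by $V'_F$ thus has dimension $k\ge1$. For general $y\in F$, let $\Phi$ be the closure of the component through $y$ of the fiber of this map. It has dimension $r-k$ and depends equivariantly on $(F,y)$.

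The $1$-jets of elements of $V'_F$ at a general point span a space of dimension $k+1$. Hence the functions
$$z_i=s_{p_i}/s_{p_0},\qquad 1\le i\le k,$$
on $\mathcal Z$ have independent differentials along $F$. They have height $\ll\mathbf h$.

The variety $\Phi$ is a component of the section of $F$ by the linear forms $s_{p_i}-z_i(y)s_{p_0}$. Lemma 3.3, applied over $\mathcal Z$, gives $\deg\Phi\le D$ and $h(\Phi)\ll\mathbf h$. Since $\Phi$ does not depend on $p$, the last assertion of Lemma 3.1, applied to $\mathcal Z\to\mathcal U$, yields
$$h(\Phi)\ll h(F)+h(y).\tag{4.1}$$

Suppose that $k<r$. A general $\Phi$ is of general type, being a general fiber of a fibration on a variety of general type. The varieties $\Phi$ define an irreducible $G$-stable subvariety of a Chow variety. Its universal family $\mathcal U'$ is dominated by $\mathcal U$ through $(F,y)\mapsto(\Phi,y)$, so the induction hypothesis applies to $\mathcal U'$ with the same $D$.

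The stabilizer of $\Phi$ acts on $\Phi$ through a finite group. By Rosenlicht's theorem, any transcendence basis of $\mathbb C(\mathcal U')^G$ therefore contains $r-k$ functions with independent differentials along a general $\Phi$. Take the basis given by the induction hypothesis, and pull these functions back to $\mathcal U$. We obtain invariants $z_{k+1},\dots,z_r$, of height $\ll h(F)+h(y)$ by (4.1).

In all cases we now have functions $z_1,\dots,z_r$ on $\mathcal Z$ of height $\ll\mathbf h$, with independent differentials along $F$. An element of $G$ multiplies each of them by a function on $\mathcal P$. Consequently the commuting derivations
$$\theta_i=z_i\,\partial/\partial z_i$$
along the fibers of $\mathcal Z\to\mathcal P$ are $G$-invariant.

### 4.4. A linear differential system

Put $\mathbf x=(X_1,\dots,X_{N'})/s_{p_0}$. Its entries are linearly independent over $\mathbb C(\mathcal P)$, the field of constants of the $\theta_i$. By the generalized Wronskian criterion, there is a set $\mathcal A$ of multi-indices of order less than $N'$ such that the vectors $\theta^\alpha\mathbf x$, for $\alpha\in\mathcal A$, form a basis of $\mathbb C(\mathcal Z)^{N'}$. For every multi-index $\beta$ write
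$$\theta^\beta\mathbf x=\sum_{\alpha\in\mathcal A}c_{\beta,\alpha}\,\theta^\alpha\mathbf x.\tag{4.2}$$
An element of $G$ multiplies $\mathbf x$ by an invertible matrix with entries in $\mathbb C(\mathcal P)$. Hence the $c_{\beta,\alpha}$ are $G$-invariant.

Let $\mathbf c$ be the tuple of those $c_{\beta,\alpha}$ with $|\beta|\le N+\dim\mathcal Z$. Both this order and the number of entries are $\ll1$. Lemma 3.2 and Cramer's rule give
$$h(\mathbf c)\ll\mathbf h.\tag{4.3}$$

**Lemma 4.3.** *Every element of $\mathbb C(\mathcal U)^G$ is algebraic over $\mathbb C(\mathbf c)$.*

*Proof.* For $l\ge N$, let $K_l$ be the field generated by the $c_{\beta,\alpha}$ with $|\beta|\le l$. Differentiating (4.2) gives
$$\theta_ic_{\beta,\alpha}=c_{\beta+e_i,\alpha}-\sum_{\alpha'\in\mathcal A}c_{\beta,\alpha'}\,c_{\alpha'+e_i,\alpha},$$
where $e_i$ is the $i$-th unit multi-index. So $K_{l+1}$ is generated by $K_l$ and its derivatives. If $K_{l+1}$ is algebraic over $K_l$, then the algebraic closure of $K_l$ in $\mathbb C(\mathcal Z)$ is stable under the $\theta_i$. This happens for some $l\le N+\dim\mathcal Z$. Thus all the $c_{\beta,\alpha}$ are algebraic over $\mathbb C(\mathbf c)$.

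Restrict to a smooth open subset of $\mathcal Z$ on which the $\theta_i$ are regular and independent, the $\theta^\alpha\mathbf x$ form a regular basis, and $\mathbf c$ has constant rank. All the $c_{\beta,\alpha}$ are regular there, and locally constant on the fibers of $\mathbf c$. For small $t$,
$$\mathbf x\Big(\exp\big(\textstyle\sum t_i\theta_i\big)\zeta\Big)=\sum_\beta\frac{t^\beta}{\beta!}\sum_{\alpha\in\mathcal A}c_{\beta,\alpha}(\zeta)\,\theta^\alpha\mathbf x(\zeta).$$

Let $\zeta=(F,y,p)$ and $\zeta'=(F',y',p')$ lie in the same component of a fiber. The linear map sending each $\theta^\alpha\mathbf x(\zeta)$ to $\theta^\alpha\mathbf x(\zeta')$ identifies the linear spans of $F$ and $F'$. By the formula, it carries the germ of $F$ at $y$ to the germ of $F'$ at $y'$. Hence $(F,y)$ and $(F',y')$ lie in the same orbit. Every invariant is therefore locally constant on the general fibers of $\mathbf c$, and the lemma follows. $\square$

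### 4.5. Proof of Theorem 4.1

For general $(F,y)$, let $\Sigma$ be the projective closure of the image of $P_F$ under $\mathbf c$. Its Chow form is $G$-invariant. By (4.3) and Lemma 3.1,
$$h(\Sigma)\ll h(F)+h(y).$$
The ratios of the Chow coordinates of $\Sigma$ are thus invariants of the required height. It remains to show that every invariant $u$ is algebraic over the field they generate.

By Lemma 4.3, there is a relation $Q(u,\mathbf c)=0$ whose leading coefficient in $u$ does not vanish identically on $\mathcal Z$. For general $(F,y)$, the polynomial $Q(u(F,y),\cdot)$ vanishes on $\Sigma$, while this leading coefficient does not. Hence $\Sigma$ determines $u(F,y)$ up to finitely many possibilities. $\square$

## 5. The lower bound

Let $\mathcal F$ be as in Theorem A, with $m$ depending only on $n$. From now on, $A\ll A'$ means that $A\le C(1+v)^CA'$ for some $C$ depending only on $n$.

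Let $T$ be the closure of the set of projective transforms of the $m$-canonical images of general leaves. Choosing a basis of relative $m$-canonical forms over an open subset of $B$ gives a map $X\dashrightarrow\mathcal U$ such that $G\times X\dashrightarrow\mathcal U$ is dominant. This embeds $\mathbb C(\mathcal U)^G$ in $\mathbb C(X)$. The image has transcendence degree $n$, by Rosenlicht's theorem and Lemma 2.2. It is fixed by $\operatorname{Bir}(X,\mathcal F)$, because birational maps between leaves induce projective equivalences of their $m$-canonical images.

Since $\dim\mathcal U\le n+N^2$, (2.1) allows us to take $D\ll1$. Let $u_1,\dots,u_n$ be given by Theorem 4.1. Then
$$[\mathbb C(Y):\mathbb C(u_1,\dots,u_n)]\ge e\,|\operatorname{Bir}(X,\mathcal F)|.\tag{5.1}$$
We will compare the poles of these functions with $\omega$.

### 5.1. Slopes of direct images

Let $\Gamma\subset Y$ be a general complete intersection curve of very ample divisors. It lies in the smooth locus of $\pi$, and $\eta=\omega\cdot\Gamma$ is positive. The base change $Y_\Gamma\to\Gamma$ has a tautological section $\sigma$. Put
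$$E_k=\pi_*\mathcal O_{Y_\Gamma}(k\omega),\qquad\kappa=\omega^{r+1}\cdot Y_\Gamma,\qquad\mu=(1+2rm^rv)\eta.$$
Direct images of relative pluricanonical sheaves over a curve are nef [Ka]. This applies to $E_k$ because $Y_\Gamma$ has canonical singularities.

**Lemma 5.1.** *We have $\mu_{\max}(E_k)\le k\mu$ for all $k\ge1$, and $\kappa\le(r+1)v\mu$.*

*Proof.* The bundle $\Omega=\sigma^*\Omega^1_{Y_\Gamma/\Gamma}$ has rank $r$ and degree $\eta$. The map
$$\Lambda^2E_m\to\Omega\otimes\sigma^*\mathcal O(2m\omega),\qquad s\wedge s'\mapsto s\,ds'-s'\,ds,$$
is generically surjective, since the $m$-canonical map is an immersion at a general point. Hence $\mu_{\min}(\Omega)\ge-2m\eta$, and so $\mu_{\max}(\Omega)\le2rm\eta$.

On a resolution of a general leaf, let $A$ be the free part of the $m$-canonical system. It has Seshadri constant at least one at a general point. A $k$-canonical divisor on the canonical model therefore has multiplicity at such a point at most its degree against $A^{r-1}$, which is at most $km^{r-1}v$.

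Filter $E_k$ by order of vanishing along $\sigma$. The graded pieces inject into $\operatorname{Sym}^j\Omega\otimes\sigma^*\mathcal O(k\omega)$ with $j\le km^{r-1}v$. This proves the first assertion. By Riemann–Roch, the slope of $E_k$ divided by $k$ tends to $\kappa/((r+1)v)$ along sufficiently divisible $k$, which gives the second. $\square$

### 5.2. Producing frames

**Lemma 5.2.** *We have $\deg(u_i|_\Gamma)\ll\omega\cdot\Gamma$.*

*Proof.* Consider the bundle of lines in $E_m^{\oplus N}$, and let $\lambda$ be the class of the dual of the tautological line bundle. By Lemma 5.1, the class $\lambda+2m\mu\,\mathsf f$ is ample. Let $\Gamma'$ be a general complete intersection curve of divisors in a large multiple of this class, and let $\delta$ be its degree over $\Gamma$. Then
$$\lambda\cdot\Gamma'=\delta\big(2m\mu(N^2-1)-N\deg E_m\big).$$
As $0\le\deg E_m\le Nm\mu$, we get $0\le\lambda\cdot\Gamma'\ll\delta\eta$.

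The tautological inclusion provides $N$ sections of the nef $\mathbb Q$-Cartier divisor $L=m\omega+\pi^*\lambda$ on $Y_{\Gamma'}$. On a general fiber they form a basis of $m$-canonical forms. Together with $\sigma$, they define a curve $\Gamma'\dashrightarrow\mathcal U$. Since $\Gamma$ and $\Gamma'$ are general, this curve meets the open set on which the inequalities of Theorem 4.1 hold.

The moving part of this linear system is nef and bounded above by the pull-back of $L$. By (3.2) and Lemma 5.1, the heights along $\Gamma'$ satisfy
$$h(y)\le\delta m\eta+\lambda\cdot\Gamma'\ll\delta\eta,$$
$$h(F)\le L^{r+1}=\delta m^{r+1}\kappa+(r+1)m^rv\,(\lambda\cdot\Gamma')\ll\delta\eta.$$
The function $u_i$ does not depend on the choice of basis, so its height along $\Gamma'$ is $\delta\deg(u_i|_\Gamma)$. Apply Theorem 4.1 and divide by $\delta$. $\square$

### 5.3. Proof of Theorem A

Choose $Z$ so that the $u_i$ are morphisms to $\mathbb P^1$. Put $P=q^*\omega$ and $R=\sum u_i^*\mathcal O(1)$. Both classes are nef, and $R^n\ge e\,|\operatorname{Bir}(X,\mathcal F)|$ by (5.1).

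Let $A$ be ample on $Y$. Apply Lemma 5.2 to complete intersections of multiples of $\omega+\varepsilon A$. These curves avoid the locus over which $q$ is not an isomorphism. Letting $\varepsilon\to0$, we obtain
$$R\cdot P^{n-1}\le\Lambda P^n\qquad\text{with }\Lambda\ll1.$$
The Khovanskii–Teissier inequality [La, §1.6] now gives
$$R^n\,(P^n)^{n-1}\le(R\cdot P^{n-1})^n\le\Lambda^n(P^n)^n.$$
Since $P^n=e\operatorname{vol}(K_{\mathcal F})>0$, it follows that $\operatorname{vol}(K_{\mathcal F})\ge\Lambda^{-n}|\operatorname{Bir}(X,\mathcal F)|$. $\square$

### 5.4. Proof of Corollary C

On $Z$, put $P=q^*\omega$ and $H=p^*\mathcal O(1)$. Lemma 2.1 shows that $kH-P$ is effective, so $P^{n-1}\cdot H\le ek^{n-1}$. The same lemma and Theorem A, applied to a model of general type, give $P^n\ge ec(1+v)^{-a}$.

By Siu's criterion [La, Theorem 2.2.15], $tP-H$ is big as soon as $tP^n>nP^{n-1}\cdot H$. We may take $t=2nk^{n-1}(1+v)^a/c$. Restricting to a general fiber of $Z\to B'$, we see that the degree of the general leaf is at most $t^rv$. $\square$

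## 6. Foliations by curves

When $r=1$ the auxiliary points can be avoided. In this section we take $m=3$ and put
$$N=5g-5,\qquad M=\sum_{i=1}^N(i+2)=\tfrac{25}2\,g(g-1).$$

### 6.1. The Wronskian connection

On a smooth curve of genus $g\ge2$, the Wronskian of a basis of tricanonical forms is an $M$-differential $W\,dz^M$, well defined up to a scalar. It is flat for the meromorphic connection
$$\nabla(\varphi\,dz^j)=\Big(\varphi'-\frac jM\frac{W'}W\varphi\Big)dz^{j+1}.$$
The tricanonical forms are the solutions of a unique equation
$$\nabla^Ns+A_2\nabla^{N-2}s+\dots+A_Ns=0,\tag{6.1}$$
where $A_j$ is a rational $j$-differential. There is no term of order $N-1$, because the Wronskian is flat. The $A_j$ are intrinsic to the curve, so they define rational sections of powers of $K_{\mathcal F}$ invariant under $\operatorname{Bir}(X,\mathcal F)$.

On $Y$, set
$$L=\omega+\operatorname{div}W\sim(M+1)\omega-\pi^*\det\pi_*\mathcal O(3\omega).$$

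**Lemma 6.1.** *Each $\nabla^iA_j$ is a regular section of $\mathcal O_Y((i+j)L)$.*

*Proof.* It suffices to work on the smooth locus of $\pi$, with a local coordinate $z$ along the fibers. There (6.1) takes the form $\varphi^{(N)}+p_1\varphi^{(N-1)}+\dots+p_N\varphi=0$, with every $Wp_l$ holomorphic.

Give $p_l$ weight $l$ and $W'/W$ weight one, and let differentiation add one to the weight. Then $\nabla^iA_j$ is a homogeneous differential polynomial of weight $i+j$ in these functions. A variable of weight $l$ becomes holomorphic after multiplication by $W^l$. $\square$

**Lemma 6.2.** *On every smooth curve of genus $g\ge2$, the differential $A_2$ is non-zero and $(\nabla A_2)^2/A_2^3$ is non-constant.*

*Proof.* Consider a zero of $W$, of order $\nu>0$. Write the vanishing orders of the tricanonical forms there as $i-1+\delta_i$, for $1\le i\le N$. Then $\nu=\sum\delta_i$. By Riemann–Roch, $\delta_i=0$ for $i\le4g-5$, and $0\le\delta_i\le g$ for all $i$. In particular $\nu\le g^2$.

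Put $\rho=1+\nu/M$. For a suitable local coordinate $z$, the form $dt$ with $t=z^\rho$ is flat. Equation (6.1) has a regular singularity, so $A_j=(c_j+o(1))(dt/t)^j$. Its exponents with respect to $t$ are the numbers $(i+2+\delta_i)/\rho-3$.

Suppose that $c_2=0$. The indicial equation then shows that the exponents have the same sum and the same sum of squares as $0,\dots,N-1$. With $S=\sum(i+2)^2$, this gives
$$(\rho^2-1)S=\sum\big((i+2+\delta_i)^2-(i+2)^2\big)\ge(8g-4)\nu.$$
On the other hand, $S/M=(10g-5)/3+4/(5g)$ and $\nu/M\le4/25$. Hence
$$(\rho^2-1)S=\nu\,\frac SM\Big(2+\frac\nu M\Big)\le\frac{54}{25}\Big(\frac{10g-5}3+\frac25\Big)\nu<(8g-4)\nu,$$
a contradiction.

Thus $A_2$ has a double pole at every zero of $W$, and in particular it is non-zero. Its divisor has positive degree, so it vanishes at a point where $\nabla$ is regular. At that point $(\nabla A_2)^2/A_2^3$ has a pole. $\square$

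### 6.2. Proof of Theorem B

Pass to the cover of $X$, of degree at most two, on which the leafwise $1$-form $\tau=\sqrt{A_2}$ is defined. Let $\partial$ be the dual vector field, and put $\alpha_{i,j}=\nabla^iA_j/\tau^{i+j}$. Then
$$\nabla\tau=\tfrac12\alpha_{1,2}\,\tau^2,\qquad\partial\alpha_{i,j}=\alpha_{i+1,j}-\tfrac{i+j}2\,\alpha_{1,2}\,\alpha_{i,j}.$$

For $l\ge N$, let $K_l$ be the field generated by the $\alpha_{i,j}$ with $i+j\le l$. The field $K_{l+1}$ is generated by $K_l$ and $\partial K_l$, and $K_N$ contains the non-constant function $\alpha_{1,2}$. As in Lemma 4.3, all the $\alpha_{i,j}$ are algebraic over $K_{N+n-1}$.

Their values at a general point determine the Taylor series of $\nabla$ and of (6.1) in the coordinate $\int\tau$ centered at that point. They therefore determine the pointed tricanonical curve up to projective equivalence. By Lemma 2.2, the field $K_{N+n-1}$ has transcendence degree $n$.

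Choose a transcendence basis among its generators, beginning with $\alpha_{1,2}$, and take squares. We obtain algebraically independent functions $u_1,\dots,u_n\in\mathbb C(X)$, invariant under $\operatorname{Bir}(X,\mathcal F)$. By Lemma 6.1, $u_i$ is a ratio of two sections of $2d_iL$, where
$$d_1=3,\qquad d_i\le N+n-1=5g+n-6.$$

Choose $Z$ so that these functions are morphisms, and put $R_i=u_i^*\mathcal O(1)$. Since $\pi_*\mathcal O(3\omega)$ is nef and $2(M+1)\le25g^2$, the class $25g^2d_i\,q^*\omega-R_i$ is pseudoeffective. Hence
$$e\,|\operatorname{Bir}(X,\mathcal F)|\le R_1\cdots R_n\le(25g^2)^n\,d_1\cdots d_n\;\omega^n.$$
The theorem follows from Lemma 2.1. $\square$
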